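# A new asymptotic bound for self-dual and semi self-dual codes, and involutions of extremal codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a binary self-orthogonal code of sufficiently large length n has dual distance less than 0.1649n, and less than 0.1647n if it is doubly even. This improves the Borello–Nebe bound n/6 + O(1) for semi self-dual codes. It also improves the Krasikov–Litsyn–Rains constant 0.16562… for self-dual codes. We remove the parity hypothesis in the Borello–Nebe bound at length 24μ for all μ ≥ 162, and sharpen their bound at length 24μ+2. Finally, we show that under a fixed point free involution, every extremal code of length 24m is free apart from at most four trivial summands.

## 1. Introduction

All codes are binary and linear. We write |x| for the weight of x, **1** for the all-ones vector, and

$$\beta_\mu=\binom{5\mu-1}{\mu-1}\qquad(\mu\ge1).$$

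A self-orthogonal code D is *semi self-dual* if $\mathbf 1\in D$ and $\dim D^\perp/D=2$.

### Known results

Borello and Nebe [BN, Theorem 2.1] proved that a semi self-dual code of length n, with μ = ⌊n/24⌋, satisfies

$$d(D^\perp)\le\begin{cases}4\mu+2&n\equiv0,2,\dots,14\pmod{24},\\4\mu+4&n\equiv16,18,20\pmod{24},\\4\mu+6&n\equiv22\pmod{24}.\end{cases}$$

For n = 24μ they obtained $d(D^\perp)\le4\mu$ if D is doubly even or $\beta_\mu$ is odd. They deduced [BN, Theorem 1.2] that a self-dual [24m, 12m, 4m+4] code with a fixed point free involution σ is a free $\mathbb F_2\langle\sigma\rangle$-module if m is odd, or if m = 2μ with $\beta_\mu$ odd.

Since $D^\perp$ contains a self-dual code, bounds for self-dual codes also apply. To my knowledge the best asymptotic one is

$$\limsup d/n\le\tfrac12(1-5^{-1/4})=0.165629\ldots.$$

It is due to Krasikov and Litsyn [KL] for doubly even codes and to Rains [R2] in general. Rains also gained a term growing faster than √n, but found that using any fixed number of his linear relations does not improve the constant. The recent progress on general codes does not reach this range: the Delsarte bound at rate 1/2 is exactly 1/2 − 1/π = 0.1816… [Sa].

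### New results

**Theorem 1.** For all sufficiently large n, every self-orthogonal code K of length n satisfies

$$d(K^\perp)<0.1649\,n.$$

If K is doubly even, then $d(K^\perp)<0.1647\,n$.

In particular, these bounds hold for the dual distance of semi self-dual codes and for the minimum distance of self-dual codes.

**Theorem 2.** If μ ≥ 162, every self-dual code of length 24μ has minimum distance at most 4μ. Hence every semi self-dual code of this length has $d(D^\perp)\le4\mu$, whatever the parity of $\beta_\mu$.

The new point here is the explicit threshold for singly even codes. Rains's asymptotic bound gives no explicit threshold, and Zhang's threshold μ ≥ 154 [Z] concerns doubly even codes.

**Theorem 3.** Let n ∈ {24μ, 24μ+2} with μ ≥ 1. Let K be a self-orthogonal [n, n/2 − j] code with $\mathbf 1\in K$ and $d(K^\perp)>4\mu$. Then $2^j$ divides $\beta_\mu$. If n = 24μ, then also j ≤ 2.

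Taking j = 1 lowers the Borello–Nebe bound at length 24μ+2 from 4μ+2 to 4μ whenever $\beta_\mu$ is odd.

**Corollary 4.** Let C be a self-dual [24m, 12m, 4m+4] code and σ a fixed point free automorphism of order 2. Then

$$C\cong\mathbb F_2\langle\sigma\rangle^{6m-j}\oplus\mathbb F_2^{2j}\quad\text{with } j\le2.$$

If m = 2μ, then $2^j$ divides $\beta_\mu$.

This contains the freeness theorem of [BN] and applies to every m. I do not prove that j = 0 for every m. The parity hypothesis also remains for μ ≤ 161, and the threshold in Theorem 1 is not computed.

### Method

The framework of shadows, changes of variable in residues, and saddle points comes from [CS, R1, R2]. Rains tests the weight enumerator against a polynomial of bounded degree in an invariant x. We use instead

$$e^{-\lambda nx}\,\frac{\xi-x}{x_0-x}.$$

The linear numerator is Rains's. The exponential produces a gain linear in n, and the pole forces the required sign at all large weights simultaneously. The divisibility in Theorem 3 refines the integrality argument of [BN]. All numerical estimates can be checked by hand.

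## 2. Two formulas for one coefficient

Let n = 2N. We write $[t^k]$ for coefficient extraction, and ϑ for the operator t·d/dt in whichever variable is in use. Put

$$z=y^4,\qquad T=\Big(\frac{1-y}{1+y}\Big)^2,\qquad g=(y^2-y^{-2})^2.$$

Then g = u(z) = v(T), where

$$u(z)=\frac{(1-z)^2}{z},\qquad v(T)=\frac{64T(1+T)^2}{(1-T)^4}.$$

Direct calculation gives

$$-\frac{\vartheta u}{u}=\frac{1+z}{1-z},\qquad \frac{\vartheta v}{v}=\frac{1+6T+T^2}{1-T^2},\qquad y^2+y^{-2}=\frac{2(1+6T+T^2)}{(1-T)^2}.$$

Let L be a code containing **1**, and let X = s + L be a coset. All weights in $L^\perp$ are even, so we may define

$$\widehat X(T)=\sum_{c\in L^\perp}(-1)^{s\cdot c}\,T^{|c|/2}.$$

Since $1-T=4y/(1+y)^2$, the MacWilliams identity reads

$$\sum_{x\in X}y^{|x|-N}=|L|\,(1-T)^{-N}\widehat X(T).\tag{1}$$

Say that X has *type 0* if all its weights are congruent to N modulo 4, and *type 2* if they are all congruent to N+2. The left side of (1) is invariant under y ↦ 1/y. It therefore equals P(g) for type 0, and $(y^2+y^{-2})P(g)$ for type 2, where $P(g)=\sum p_\ell g^\ell$ is a polynomial.

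The function v has a simple zero at 0. Changing variables in a residue gives, for any H holomorphic at 0,

$$[g^\ell]H(g)=[T^0]\,H(v)\,v^{-\ell}\,\frac{1+6T+T^2}{1-T^2}.\tag{2}$$

Likewise u has a simple pole at 0, so $p_\ell=[z^0]\,P(u)u^{-\ell}(1+z)/(1-z)$. For type 0 we obtain

$$p_\ell=\sum_{x\in X}[z^{(N-|x|)/4-\ell}]\frac{1+z}{(1-z)^{2\ell+1}}
=|L|\,[T^0]\frac{\widehat X(T)(1+6T+T^2)}{(1-T)^N(1-T^2)\,v^\ell}.\tag{3}$$

For type 2 we obtain

$$p_\ell=\sum_{x\in X}[z^{(N-2-|x|)/4-\ell}]\frac1{(1-z)^{2\ell+1}}
=\frac{|L|}{2\cdot64^\ell}\,[T^\ell]\frac{\widehat X(T)(1-T)^{4\ell-N+1}}{(1+T)^{2\ell+1}}.\tag{4}$$

In both cases the first expression shows that $p_\ell$ is a nonnegative integer.

The *shadow* of a self-orthogonal code K is

$$S=\{s:\ s\cdot c\equiv|c|/2 \pmod 2\text{ for all }c\in K\}.$$

It is a coset of $K^\perp$, equal to $K^\perp$ if K is doubly even. Otherwise the doubly even subcode $K_0$ has index 2, and $K_0^\perp$ is the disjoint union of $K^\perp$ and S.

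**Lemma 5.** Suppose $\mathbf 1\in K$ and dim K = N − j. Then S is a union of $4^j$ cosets of K, each of type 0 or 2. Exactly $2^{j-1}(2^j-1)$ of them have type 2.

*Proof.* For s ∈ S and c ∈ K, the definition gives |s+c| ≡ |s| (mod 4). Also |s| ≡ s·**1** ≡ N (mod 2). This proves the first claim.

Apply (1) with X = S, $L=K^\perp$ and $y=\sqrt{-1}$. Then T = −1 and $\widehat X(-1)=|K|$, so

$$\sum_{s\in S}(-1)^{(|s|-N)/2}=2^N=2^j|K|.$$

Thus there are $2^j$ more cosets of type 0 than of type 2. ∎

## 3. Proof of Theorem 1

Shorten K on fewer than 60000 coordinates, so that its length becomes a multiple of 60000. This punctures $K^\perp$, and so lowers the dual distance by less than 60000. The shortened code lies in a self-dual code C, which can be chosen doubly even if K is doubly even (see [RS]). The code C lies in the punctured dual.

It therefore suffices to prove the following for self-dual codes C of large length n divisible by 60000:

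- **Case I** (C arbitrary): d(C) < 0.164896 n.
- **Case II** (C doubly even): d(C) < 0.164696 n.

### 3.1 The test function

Put

$$\lambda=3.7\cdot10^{-7},\qquad z_0=\tfrac1{665},\qquad z_1=\tfrac1{666},$$

$$\Delta(z)=z(1-z)^4,\qquad J(z)=\frac{(1+14z+z^2)^3}{\Delta(z)}=z^{-1}+46+\cdots.$$

The Laurent coefficients of J are nonnegative, and

$$J(z_0)>711,\qquad J(0.2)=691.2,\qquad J(0.2025)=710.89\ldots<711.$$

Since J is convex on (0,1), it follows that

$$|J(z)|\le J(|z|)<J(z_0)\qquad(z_0<|z|\le0.2025).\tag{5}$$

We use the following data.

| Case | w(z) | B(z) | γ | ξ |
|---|---|---|---|---|
| I | u(z) | (1+z)/(1−z) | 5·10⁻⁵ | 662 |
| II | J(z) | −ϑJ(z) | 0 | 711 |

In both cases $\xi<w(z_0)$. Put a = 1/12 − γ, so that an is an integer and 2a > 0.1665. Define

$$R(x)=\frac{\xi-x}{w(z_0)-x},\qquad \Phi(z)=z^{-(1/24+\gamma)n}(1-z)^{-2an}e^{-\lambda nw(z)},$$

$$I_k=\frac1{2\pi i}\oint_{|z|=1/5}z^k\,\Phi(z)\,R(w(z))\,B(z)\,\frac{dz}z.$$

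Write $w=\sum_{k\ge-1}w_kz^k$. Then $w_{-1}=1$, and $w_k\ge0$ for k ≥ 1. Keep only the first term of the series for −log(1−z), and use $1-\cos k\theta\le k^2(1-\cos\theta)$ in the series for w. This gives, for 0 < r < 1,

$$\frac1n\log\frac{\Phi(r)}{|\Phi(re^{i\theta})|}\ge\big(2ar-\lambda\,\vartheta^2w(r)\big)(1-\cos\theta).\tag{6}$$

**Lemma 6.** For large n, we have $I_k<0$ for all integers k ≥ (0.041174 + γ)n.

*Proof.* First,

$$\sum_{k\ge1}k^2w_kz_0^{k-1}<3600.\tag{7}$$

For w = u the sum is 1. For w = J, the inequalities $k^2\le4^{k-1}$ and $4z_0<1/5$ bound it by 5J(1/5) = 3456. Consequently,

$$-\vartheta w(z)>665-\tfrac{3600}{665}>659.5\qquad(z_1\le z\le z_0).\tag{8}$$

The only solution of $w(z)=w(z_0)$ in $z_1\le|z|\le1/5$ is $z_0$. For u this holds because the two solutions are $z_0$ and $1/z_0$. For J, (5) excludes $|z|>z_0$. If $|z|\le z_0$, then by (7) the quotient $(J(z)-J(z_0))/(z-z_0)$ differs from $-1/(zz_0)$ by less than 3600 < 665², so it is nonzero.

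By (8), $w'(z_0)<0$. Hence R(w(z)) has a simple pole at $z_0$ with negative residue, and $B(z_0)>0$.

By (7),

$$\lambda\,\vartheta^2w(z_1)/z_1<\lambda(666^2+3600)<0.166<2a.$$

So (6) gives $|\Phi(z)|\le\Phi(z_1)$ on $|z|=z_1$. Moving the contour to this circle, we get

$$I_k=-c_0\,z_0^k\Phi(z_0)+O\big(z_1^k\Phi(z_1)\big),$$

where $c_0>0$ and the implied constant are independent of n and k.

On $[z_1,z_0]$, (8) gives

$$\begin{aligned}\frac1n\vartheta\log(z^k\Phi)&=\frac kn-\gamma-\frac1{24}+\frac{2az}{1-z}-\lambda\vartheta w\\&>0.041174-0.041667+0.000250+0.000244=10^{-6}.\end{aligned}$$

Thus $z_1^k\Phi(z_1)/(z_0^k\Phi(z_0))\le(665/666)^{n/10^6}$, which tends to 0 uniformly in k. ∎

Let L be the doubly even subcode of C, and write

$$A(z)=\sum_{x\in L}z^{|x|/4}=\sum_kA_{4k}z^k,\qquad I=\sum_kA_{4k}I_k.$$

Suppose that the claimed bound fails, that is, d(C) ≥ 4(0.041174 + γ)n. For large n, Lemma 6 then gives

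$$I\le I_0.\tag{9}$$

We contradict (9) in each case.

### 3.2 A positivity lemma

The following is a version of [R2, Lemma 2.3]. We include the proof because our f does not have nonnegative coefficients.

**Lemma 7.** Let f and F be holomorphic near |T| ≤ τ, with real Taylor coefficients. Suppose f(0) = 0, F > 0 on [0,τ], and for some η > 0,

$$f(r)-\operatorname{Re}f(re^{i\theta})\ge\eta r(1-\cos\theta)\qquad(0\le r\le\tau,\ \theta\in\mathbb R).\tag{10}$$

Then rf′(r) is strictly increasing on [0,τ]. Moreover, there is c > 0 such that, for all large n and all integers 1 ≤ k ≤ nτf′(τ),

$$[T^k]\,Fe^{nf}\ge c\,k^{-1/2}r^{-k}e^{nf(r)},\qquad\text{where } nrf'(r)=k.$$

*Proof.* Letting θ → 0 in (10) gives (rf′)′ ≥ η. In particular, k/(nr) = f′(r) lies between two positive constants.

It suffices to show that every sequence of admissible pairs (n,k) with n → ∞ has a subsequence on which

$$k^{1/2}r^ke^{-nf(r)}[T^k]Fe^{nf}$$

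has a positive limit. We may assume that r converges, and that k is either constant or tends to infinity.

If k is constant, the coefficient is a polynomial in n with leading term $F(0)(nf'(0))^k/k!$. Also nr → k/f′(0) and nf(r) → k. The limit is $F(0)k^{k+1/2}e^{-k}/k!>0$.

If k → ∞, then nr → ∞. Cauchy's formula gives

$$r^ke^{-nf(r)}[T^k]Fe^{nf}=\frac1{2\pi}\int_{-\pi}^{\pi}F(re^{i\theta})\,e^{n(f(re^{i\theta})-f(r)-i\theta rf'(r))}\,d\theta.$$

Substitute $\theta=x/\sqrt{nr}$. The exponent becomes $-\frac12(rf')'x^2+O(|x|^3/\sqrt{nr})$. By (10) its real part is at most $-2\eta x^2/\pi^2$. By dominated convergence, $\sqrt{nr}$ times the integral tends to a positive multiple of a Gaussian integral. ∎

### 3.3 Case I

Apply Section 2 to X = L, which has type 0. Then $P(u(z))=z^{-n/8}A(z)$.

As z traverses |z| = 1/5 counterclockwise, u(z) traverses clockwise an ellipse with real vertices 3.2 and −7.2. This ellipse encloses 0 but not $u(z_0)$. Since $\Phi=z^{-n/8}u^{-an}e^{-\lambda nu}$ and $B\,dz/z=-du/u$, we have

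$$I=[g^{an}]\,P(g)e^{-\lambda ng}R(g).$$

By (1) and (2),

$$I=|L|\,64^{-an}\,[T^{an}]\,\widehat X(T)F(T)e^{nf(T)},\tag{11}$$

where

$$F=R(v)\,\frac{1+6T+T^2}{1-T^2},\qquad f=-2a\log(1-T^2)-6\gamma\log(1-T)-\lambda v(T).$$

**The hypotheses of Lemma 7.** Take τ = 0.45. The series $v=\sum v_kT^k$ has nonnegative coefficients, and

$$v(\tau)=\frac{9688320}{14641}<662,\qquad v(-\tau)>-2.$$

So F is holomorphic near |T| ≤ τ and positive on [0,τ]. Also $\sum_{k\text{ odd}}v_k\tau^k<332$. At T = τ we have

$$\frac{\vartheta v}v<4.9,\qquad \vartheta\Big(\frac{\vartheta v}{v}\Big)=\frac{2T}{(1+T)^2}+\frac{4T}{(1-T)^2}<6.4.$$

Hence $\vartheta^2v(\tau)<662(4.9^2+6.4)<21000$.

The inequality |sin mθ| ≤ m|sin θ| for positive integers m gives

$$1-\cos k\theta\le\tfrac{k^2}2\sin^2\theta\quad(k\text{ even}),\qquad \cos\theta-\cos k\theta\le\tfrac{k^2}2\sin^2\theta\quad(k\ge3\text{ odd}).$$

Therefore, for 0 ≤ r ≤ τ,

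$$\begin{aligned}v(r)-\operatorname{Re}v(re^{i\theta})&\le332\,\frac r\tau(1-\cos\theta)+10500\,\frac{r^2}{\tau^2}\sin^2\theta\\&\le740\,r(1-\cos\theta)+52000\,r^2\sin^2\theta.\end{aligned}$$

The two logarithmic terms of f have nonnegative Taylor coefficients. Keeping the first term of each, we obtain

$$f(r)-\operatorname{Re}f(re^{i\theta})\ge(6\gamma-740\lambda)\,r(1-\cos\theta)+(4a-52000\lambda)\,r^2\sin^2\theta.$$

Here 6γ − 740λ > 2·10⁻⁵ and 4a − 52000λ > 0.3, so (10) holds. Finally,

$$\tau f'(\tau)-a>\tfrac5{319}\,a-662\cdot4.9\,\lambda>0.00130-0.00121>0.$$

**A lower bound for I.** Let r ∈ (0,τ) solve rf′(r) = a. It does not depend on n. Since 0.1f′(0.1) < 4a/99 + 6γ/9 < a, we have r > 0.1. Thus 6.4 < v(r) < 662.

By Lemma 7, for large n the coefficients of $Fe^{nf}$ up to degree an are positive. The polynomial $\widehat X$ has nonnegative coefficients and constant term 1, and $|L|\ge2^{n/2-1}$. Put h(x) = γ log x − λx. Then (11) gives, with a constant c′ > 0,

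$$I\ge c'n^{-1/2}\,2^{n/2}(64r)^{-an}e^{nf(r)}=c'n^{-1/2}\,\Delta(r^2)^{-n/24}e^{nh(v(r))}.\tag{12}$$

The equality uses $(1-r)^{12}v(r)^2=2^{12}\Delta(r^2)$.

**An upper bound for I₀.** Since $\vartheta^2u(1/5)=5.2$, (6) shows that |Φ| ≤ Φ(1/5) on |z| = 1/5. Hence

$$I_0=O(\Phi(1/5))=O\big(\Delta(1/5)^{-n/24}e^{nh(3.2)}\big).\tag{13}$$

The maximum of Δ on [0,1] is at 1/5, so $\Delta(r^2)\le\Delta(1/5)$. The function h is concave, and

$$h(662)-h(3.2)>5\gamma-658.8\,\lambda>0.$$

Thus h(v(r)) > h(3.2). For large n, (12) and (13) give $I>I_0$, contradicting (9).

### 3.4 Case II

Now L = C. By Gleason's theorem [RS], $A=\Delta^{n/24}G(J)$ for a polynomial G. Hence

$$I=-\frac1{2\pi i}\oint_{|z|=1/5}G(J)\,e^{-\lambda nJ}R(J)\,dJ.$$

By (5), J maps this circle into the disc $|x|<J(z_0)$, where $G(x)e^{-\lambda nx}R(x)$ is holomorphic. So I = 0. To contradict (9), we show that $I_0<0$.

On [0.2, 0.2025] we have J < 711 and 2.25 ≤ ϑJ/J < 2.3. On the same interval,

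$$\vartheta\Big(\frac{\vartheta J}J\Big)=3\,\vartheta^2\log(1+14z+z^2)+\frac{4z}{(1-z)^2}<4.3,$$

because $\vartheta^2\log(1+14z+z^2)$ is the variance of a distribution on {0,1,2}. Thus $\vartheta^2J<7000$ there, and the factor $r/6-\lambda\vartheta^2J(r)$ in (6) is positive.

The function

$$\frac1n\vartheta\log\Phi=-\frac1{24}+\frac z{6(1-z)}-\lambda\vartheta J$$

is negative at 0.2. At 0.2025 it exceeds

$$\frac5{24\cdot319}-711\cdot2.3\,\lambda>0.00065-0.00061>0.$$

So it vanishes at some r ∈ (0.2, 0.2025), independent of n.

By (5) we may move the contour for $I_0$ to |z| = r. By (6), |Φ| has a unique, nondegenerate maximum on this circle, at the saddle point r. Laplace's method, as in the last paragraph of the proof of Lemma 7, gives

$$I_0\sim c''n^{-1/2}\,\Phi(r)\,R(J(r))\,B(r)\qquad\text{with } c''>0.$$

Here R(J(r)) > 0 and B(r) = −ϑJ(r) < 0. Hence $I_0<0$ for large n. This completes the proof of Theorem 1. ∎

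## 4. Proof of Theorem 2

Suppose C is self-dual of length 24μ, with μ ≥ 162 and d(C) > 4μ. Apply (3) to its doubly even subcode X = L, and put

$$E=646\,p_{2\mu-1}-p_{2\mu-2}.$$

**Upper bound.** Let M be the number of words of weight 4μ+4 in C. The first expression in (3) gives

$$p_{2\mu-1}=\binom{5\mu-1}{\mu+1}+\binom{5\mu-2}{\mu}+M,\qquad p_{2\mu-2}\ge(4\mu-2)M\ge646M.$$

The two binomial coefficients equal $\frac{4(4\mu-1)}{\mu+1}\beta_\mu$ and $\frac{4(4\mu-1)}{5\mu-1}\beta_\mu$. Therefore

$$E<646\,(16+3.2)\,\beta_\mu<12404\,\beta_\mu.\tag{14}$$

**Lower bound.** By Lemma 5 with j = 0, all weights in the shadow of C are divisible by 4. So $\widehat X(T)\equiv U(T^2)\pmod{T^{2\mu+1}}$, where U has nonnegative coefficients and U(0) = 1. The second expression in (3) gives

$$E=\frac{|L|}{2^{12\mu}}\,[T^{2\mu}]\,\frac{U(T^2)\,(1+6T+T^2)(646v-v^2)}{(1-T^2)^{4\mu+1}}.$$

Put Z = T², so that $v=64T(1+T)^6/(1-Z)^4$. The even parts of $(1+6T+T^2)v$ and $(1+6T+T^2)v^2$ are, respectively,

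$$\frac{256Z(3+29Z+29Z^2+3Z^3)}{(1-Z)^4}$$

and

$$\frac{4096Z(1+139Z+1881Z^2+6171Z^3+6171Z^4+1881Z^5+139Z^6+Z^7)}{(1-Z)^8}.$$

It follows that

$$E=\frac{256\,|L|}{2^{12\mu}}\,[Z^{\mu-1}]\,\frac{U(Z)Q(Z)}{(1-Z)^{4\mu+9}},$$

where Q has coefficients

$$(Q_0,\dots,Q_7)=(1922,\ 8758,\ -74670,\ -67082,\ -67082,\ -74670,\ 8758,\ 1922).$$

The first six partial sums of $\sum Q_t5^{-t}$ are

$$1922,\quad3673.6,\quad686.8,\quad150.144,\quad42.8128,\quad18.9184.$$

The last two terms are positive, so all partial sums exceed 18.

Let $b_k=[Z^k](1-Z)^{-4\mu-9}$, with $b_k=0$ for k < 0. For 0 ≤ k ≤ μ we have $b_{k-1}/b_k=k/(4\mu+8+k)\le1/5$. So $5^tb_{k-t}$ is nonnegative and nonincreasing in t ≥ 0. Abel summation gives $\sum_tQ_tb_{k-t}\ge18b_k$.

Since $|L|\ge2^{12\mu-1}$, we conclude that

$$E\ge2304\,b_{\mu-1}=2304\,\beta_\mu\prod_{t=1}^8\frac{5\mu-1+t}{4\mu+t}>2304\cdot1.24^8\,\beta_\mu>12800\,\beta_\mu.$$

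This contradicts (14). ∎

## 5. Proofs of Theorem 3 and Corollary 4

**Divisibility.** We may assume j ≥ 1. By Lemma 5, the shadow S contains a coset X of K of type 2. For every such coset, $\widehat X=1+O(T^{2\mu+1})$, because $d(K^\perp)>4\mu$. Apply (4) with L = K and ℓ = 2μ, and note that $\binom{5\mu}\mu=5\beta_\mu$.

If n = 24μ+2, then

$$p_{2\mu}=2^{-j}[T^{2\mu}]\frac{1-T}{(1-T^2)^{4\mu+1}}=\frac{5\beta_\mu}{2^j}.$$

If n = 24μ, then

$$p_{2\mu}=2^{-j-1}[T^{2\mu}]\frac{(1-T)^2}{(1-T^2)^{4\mu+1}}=\frac{3\beta_\mu}{2^j}.$$

Since $p_{2\mu}$ is an integer, $2^j$ divides $\beta_\mu$ in both cases.

**The bound j ≤ 2.** Let n = 24μ. The first expression in (4), with z renamed T², shows that each type 2 coset X ⊂ S satisfies

$$\sum_{x\in X}[T^{2\mu-1-|x|/2}](1-T^2)^{-4\mu-1}=\frac{3\beta_\mu}{2^j}.\tag{15}$$

In particular, X contains a word of weight at most 4μ−2. This word is nonzero, since its weight is 2 modulo 4. So $S\ne K^\perp$, and K is not doubly even.

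Now consider $Y=K\setminus K_0$. It is a type 2 coset of $K_0$, the code $K_0$ contains **1**, and

$$\widehat Y(T)=\sum_{c\in K^\perp}T^{|c|/2}-\sum_{s\in S}T^{|s|/2}.$$

Put $\Psi(T)=(1+T)^4(1-T^2)^{-4\mu-3}$. Formula (4) for Y with ℓ = 2μ−1 gives $[T^{2\mu-1}]\widehat Y\Psi\ge0$. Equivalently,

$$[T^{2\mu-1}]\Psi\ge\sum_{s\in S}[T^{2\mu-1-|s|/2}]\Psi.$$

The series Ψ dominates $(1-T^2)^{-4\mu-1}$ coefficientwise. Summing (15) over the $2^{j-1}(2^j-1)$ cosets of type 2 therefore gives

$$[T^{2\mu-1}]\Psi\ge\tfrac32(2^j-1)\,\beta_\mu.$$

On the other hand,

$$\begin{aligned}[T^{2\mu-1}]\Psi&=4\,[Z^{\mu-1}]\frac{1+Z}{(1-Z)^{4\mu+3}}\\&=4\Big(1+\frac{\mu-1}{5\mu+1}\Big)\frac{5\mu(5\mu+1)}{(4\mu+1)(4\mu+2)}\,\beta_\mu\\&<4\cdot\frac65\cdot\frac{25}{16}\,\beta_\mu=\frac{15}2\,\beta_\mu.\end{aligned}$$

Hence $2^j-1<5$, so j ≤ 2. ∎

**Proof of Corollary 4.** Let π collapse each 2-cycle of σ to one coordinate, and put K = π((1+σ)C). As recalled in [BN, §1], K is self-orthogonal of length 12m, and $K^\perp$ is the image under π of the fixed code of σ. Thus $d(K^\perp)\ge2m+2$. The code C is doubly even [R1], so all weights in $K^\perp$ are even and $\mathbf 1\in K$.

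Every $\mathbb F_2\langle\sigma\rangle$-module is a direct sum of free and trivial modules. The free rank of C is dim (1+σ)C = dim K, which we write as 6m − j. There are then 2j trivial summands. If m is odd, j = 0 by [BN, Theorem 1.2]. If m = 2μ, Theorem 3 applies to K. ∎
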